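\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cCFK}{\mathcal{CFK}}
\newcommand{\cHFK}{\mathcal{HFK}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

\title{The $\tau$ and $\varepsilon$ invariants of all L-space satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute $\tau(P(K,n))$ and $\veps(P(K,n))$ for every L-space satellite operator $P$, every companion $K$ and every framing $n$. Chen, Zemke and Zhou computed $\tau$ when $\veps(K)=1$, and when $\veps(K)=0$ and $n\ge0$. In the other cases they imposed a hypothesis on the $H$-function of the pattern, which we remove. One term of their formula is replaced by a half-integer, found by comparing the standard complex of $K$ with the rows of the $H$-function, and the same half-integer governs $\veps$. We then characterize the L-space operators for which $\tau(P(K,n))$ depends only on $\tau(K)$, $\veps(K)$ and $n$, and show that not all of them have this property. We also prove that an L-space operator is surjective on the smooth concordance group only if it is a connected sum operator.
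\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A knot $P\subset S^1\times D^2$, a knot $K\subset S^3$ and an integer $n$ determine the $n$-twisted satellite $P(K,n)$. This paper concerns two concordance invariants of such knots: the invariant $\tau$ of Ozsv\'ath and Szab\'o \cite{OS}, and Hom's invariant $\veps\in\{-1,0,1\}$ \cite{Hom}.

Formulas for $\tau$ of a satellite are known for Whitehead doubles \cite{Hed07}, cables \cite{Hom}, the Mazur pattern and its generalizations \cite{Lev,PX}, and 1-bridge braids \cite{CH}. Eldridge \cite{Eld} recently computed $\tau$ and $\veps$ for all braided patterns when $\veps(K)\neq0$. The work closest to ours is that of Chen, Zemke and Zhou \cite{CZZ25}, who treat many of these families at once as \emph{L-space satellite operators}. They compute $\tau$ for part of the range of companions and framings, and they give an inequality for $\veps$. We compute both invariants over the whole range.

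\subsection{L-space satellite operators}

Embed the solid torus in $S^3$ in the standard way and let $\mu$ bound a meridian disk. Following \cite{CZZ24}, $P$ is an \emph{L-space satellite operator} if all sufficiently large surgeries on $L_P=\mu\cup P$ are L-spaces. We assume this throughout, and we orient $P$ so that $\ell=\mathrm{lk}(\mu,P)\ge0$. As a knot in $S^3$, $P$ is an L-space knot. Write $g$ for its genus and $V_a$ for its $H$-function.

The $H$-function of $L_P$ is determined by Alexander polynomials; see \cite[Proposition 2.5]{CZZ25}. We shift it to integer coordinates and set
\[
h(i,a)=H_{L_P}\left(\tfrac\ell2+i,\tfrac\ell2+a\right),\qquad \rho_i=\min\{a: h(i,a)=\max(0,-i)\}.
\]
In the notation of \cite{CZZ25}, $\rho_i=R_{\ell/2+i}-\ell/2$. Given $K$ and $n$, put
\[
d=n-2\tau(K),\qquad A_0=\ell\,\tau(K)+\tfrac{\ell(\ell-1)}2\,n,
\qquad
F_d(y)=\begin{cases}\max\{y,\rho_0\}& d<0,\\ \max\{y,\rho_1\}& d=0,\\ \min\{y,\rho_1+\ell\}& d=1,\\ \min\{y,g+\ell\}& d\ge2.\end{cases}
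\]
Call $(K,n)$ \emph{rising} if $\veps(K)=-1$, or if $\veps(K)=0$ and $n<0$.

Theorem 1.2 of \cite{CZZ25} computes $\tau(P(K,n))$ for all pairs which are not rising. For rising pairs it states that
\begin{equation}\label{eq:old}
\tau(P(K,n))=A_0+F_d(\rho_{-1}+\ell)\qquad\text{provided that }\rho_{-1}\ge g-1.
\end{equation}
This proviso already fails for most cabling operators. Theorem 1.4 of \cite{CZZ25} states that $\veps(P(K,n))\ne-1$ if the pair is not rising or if $\rho_{-1}\ge g$.

\subsection{A formula for $\tau(P(K,n))$}

Our formula compares a sequence attached to the companion with sequences attached to the pattern.

Let $C(b_1,\dots,b_m)$ be the standard complex of $K$ \cite{DHST}; see Section~\ref{sec:standard}. Write $\sL$ and $\sR$ for unit steps to the left and right in $\Z^2$. Write $[b]$ for $|b|$ vertical unit steps, upward if $b>0$ and downward if $b<0$. Let $\Gamma$ be the bi-infinite periodic path which, starting at the origin, has period
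\begin{equation}\label{eq:period}
\sL\,[-b_1]\,\sR\,[b_2]\ \ \sL\,[-b_3]\,\sR\,[b_4]\ \cdots\ \sL\,[-b_{m-1}]\,\sR\,[b_m]\ \ \sL\,[-d].
\end{equation}
For $m=0$ the period is $\sL\,[-n]$. The pair $(K,n)$ is rising exactly when the first vertical edge after the origin points upward.

\begin{define}
Let $(K,n)$ be rising. Let $i_1=-1,i_2,\dots,i_p$, with $p\le\infty$, be the $x$-coordinates of the vertical edges which follow the origin and precede the first downward edge after it. Put $\kappa_k=i_k$ for $k<p$. If $p<\infty$, put $\kappa_p=i_p-\frac13$ or $\kappa_p=i_p+\frac13$ according as $\Gamma$ turns left or right after the $p$-th edge. Write $\kappa=(\kappa_1,\kappa_2,\dots)$.
\end{define}

\begin{define}
For $a\in\Z$, \emph{row $a$} is the function $i\mapsto h(i,a)$. Set
\[
\lambda(a)=\min\{i: h(i,a)=h(i+1,a)\},\qquad
\theta(a)=\begin{cases}\lambda(a)&\text{if row $a$ is convex,}\\ \lambda(a)+\frac14&\text{otherwise,}\end{cases}
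\]
\[
\theta(a+\tfrac12)=\begin{cases}\max\{\theta(a),\theta(a+1)\}&\text{if }\lambda(a+1)=\lambda(a),\\ \lambda(a)+\frac12&\text{otherwise.}\end{cases}
\]
For $x\in\frac12\Z$, let $\Theta(x)=(\theta(x-\ell),\theta(x-2\ell),\theta(x-3\ell),\dots)$.
\end{define}

We order sequences lexicographically. The sequences $\kappa$ and $\Theta(x)$ always differ at some entry. For a rising pair, define
\[
\beta=\min\{x\in\tfrac12\Z: x\ge g\text{ and }\kappa<\Theta(x)\}.
\]
For an arbitrary pair, define
\[
\frt=A_0+\begin{cases}F_d(\beta)&\text{if $(K,n)$ is rising,}\\ \rho_0&\text{if $(K,n)$ is not rising and $d<0$,}\\ g&\text{if $(K,n)$ is not rising and $d\ge0$.}\end{cases}
\]

\begin{thm}\label{thm:tau}
For every L-space satellite operator $P$, every knot $K\subset S^3$ and every $n\in\Z$,
\[
\tau(P(K,n))=\lfloor\frt\rfloor .
\]
\end{thm}

If $\rho_{-1}\ge g-1$, then $\lfloor\beta\rfloor=\rho_{-1}+\ell$ by Lemma~\ref{lem:range}, and we recover \eqref{eq:old}.

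\subsection{A formula for $\veps(P(K,n))$}

For $\ell\ge1$, let $\Gamma_0$ be the arc of $\Gamma$ which starts at the origin and consists of $\ell$ periods, with the last $[-d]$ omitted.

\begin{thm}\label{thm:eps}
Let $P$, $K$ and $n$ be arbitrary, as above. Then $\veps(P(K,n))=-1$ if and only if $\frt\notin\Z$. Furthermore, $\veps(P(K,n))=0$ if and only if $\frt=0$ and one of the following holds:
\begin{enumerate}
\item[(i)] $\ell=0$;
\item[(ii)] $\veps(K)=0$ and $n\ge0$;
\item[(iii)] $\ell\ge1$, the pair is rising, $\Gamma_0$ has no downward edge, and for each $k$ the $k$-th vertical edge of $\Gamma_0$ has $x$-coordinate $\theta(-A_0-k\ell)$.
\end{enumerate}
In all other cases $\veps(P(K,n))=1$.
\end{thm}

\subsection{Dependence on the companion}

The formulas cited above involve $K$ only through $\tau(K)$ and $\veps(K)$. We determine exactly when an L-space operator admits such a formula. We also show that the two hypotheses in \cite{CZZ25} are necessary for the conclusions drawn there.

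\begin{thm}\label{thm:dependence}
Let $P$ be an L-space satellite operator.
\begin{enumerate}
\item Fix $n$. The formula in \eqref{eq:old} holds for all $K$ with $\veps(K)=-1$ if and only if $\rho_{-1}\ge g-1$.
\item Fix $n$. Then $\veps(P(K,n))\neq-1$ for all $K$ if and only if $\rho_{-1}\ge g$.
\item The integer $\tau(P(K,n))$ is a function of $(\tau(K),\veps(K),n)$ if and only if either $\rho_{-1}\ge g-1$, or the first entry of $\Theta(g+\ell-\frac32)$ other than $-1$ is less than $-1$. In that case, whenever $\veps(K)=-1$,
\[
\tau(P(K,n))=A_0+F_d\big(\max\{\rho_{-1},g-1\}+\ell\big).
\]
\end{enumerate}
\end{thm}

Section~\ref{sec:example} exhibits an L-space operator which violates the condition in (3). A general formula must therefore use more of the standard complex than $\tau(K)$ and $\veps(K)$.

\subsection{Surjectivity}

Levine \cite{Lev} showed that the Mazur operator is not surjective on the smooth concordance group $\mathscr C$. This was extended in \cite{PX}, and in \cite{CZZ25} to L-space operators with $\rho_{-1}\ge g$. We settle the question for all L-space operators.

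\begin{thm}\label{thm:surj}
Let $P$ be an L-space satellite operator and let $n\in\Z$. The map $K\mapsto P(K,n)$ is surjective on $\mathscr C$ if and only if $P$ has wrapping number one. In that case it is a connected sum operator.
\end{thm}

\subsection{Methods and organization}

Our input is the satellite formula of \cite{CZZ24}, based on \cite{Zem}, in the form given in \cite{CZZ25}. We recall it in Section~\ref{sec:background}. In Section~\ref{sec:path} we reduce it to a complex supported on $\Gamma$. This path is a lattice version of the distinguished immersed curve of $K$ \cite{HRW,HW}, although we use no results about immersed curves. A diagrammatic description of the satellite formula is also used in \cite{CZZ26}, to bound torsion orders.

In Section~\ref{sec:tau} we compute $\tau$. The ``cores'' appearing there are reduced forms of the subspaces studied in \cite[Section 5]{CZZ25}, where the extra hypothesis makes them direct summands. The new step is to follow a cycle out of the core, through the torsion part of the pattern module. Comparing zigzags lexicographically is an idea taken from \cite{DHST}. Section~\ref{sec:eps} treats $\veps$, Section~\ref{sec:apps} proves Theorems~\ref{thm:dependence} and~\ref{thm:surj}, and Section~\ref{sec:examples} contains examples.

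\section{Background}\label{sec:background}

Let $\bF=\Z/2$, $U=WZ$ and $\hat R=\bF[W,Z]/(U)$. We write $\cCFK_{\hat R}$ for the knot Floer complex over $\hat R$ and $\cCFK_{\bF[Z]}$ for its quotient by $W$. Their homologies are $\cHFK_{\hat R}$ and $\cHFK_{\bF[Z]}$. The variables $Z$ and $W$ have Alexander gradings $1$ and $-1$, and $\tau$ is the least Alexander grading of a $Z$-non-torsion class in $\cHFK_{\bF[Z]}$.

\subsection{Standard complexes}\label{sec:standard}

By \cite[Theorem 1.3, Corollary 6.2]{DHST},
\[
\cCFK_{\hat R}(K)\simeq C(b_1,\dots,b_m)\oplus\mathcal A ,
\]
where $m$ is even, the $b_j$ are non-zero integers with $b_{m+1-j}=-b_j$, and $\mathcal A$ becomes acyclic on inverting either variable. The first summand is free on $y_0,\dots,y_m$. The generators $y_{j-1}$ and $y_j$ are joined by an arrow of weight $W^{|b_j|}$ for $j$ odd and $Z^{|b_j|}$ for $j$ even. This arrow points to $y_{j-1}$ exactly when $b_j>0$. We have
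\[
A(y_0)=\tau(K)=-A(y_m),\qquad A(y_j)-A(y_{j-1})=(-1)^jb_j .
\]
The invariant $\veps(K)$ is the sign of $b_1$, or $0$ if $m=0$. Mirroring negates every $b_j$. Since the complex lifts to $\bF[W,Z]$, it satisfies the following constraint (see \cite[Section 11]{DHST} or \cite[Section 2.3]{CZZ26}):
\begin{equation}\label{eq:lift}
b_1=-1\ \Longrightarrow\ b_2>0 .
\end{equation}

Let $\nu(J)$ be the least Alexander grading of a $Z$-non-torsion class in $\cHFK_{\hat R}(J)$.

\begin{lem}\label{lem:nu}
If $\veps(J)=-1$ then $\nu(J)=\tau(J)+1$, and otherwise $\nu(J)=\tau(J)$. If $\tau(J)=\nu(J)=0$, then $\veps(J)=0$ if and only if every $Z$-non-torsion class of $\cHFK_{\hat R}(J)$ in Alexander grading $0$ is $W$-non-torsion.
\end{lem}

\begin{proof}
A cycle is $Z$-non-torsion exactly when it has a term $Z^jy_0$. The element $Zy_0$ is always a cycle, and $y_0$ itself is a term of a cycle exactly when $\veps(J)\ne-1$. If $m=0$, then $y_0$ is non-torsion for both variables. If $b_1>0$, its class is killed by $W^{b_1}$.
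\end{proof}

\subsection{The $H$-function and the pattern modules}

We use the following facts from \cite[Lemmas 2.6 and 4.9, Section 4.2]{CZZ25}. Increasing either argument of $h$ by one lowers $h$ by $0$ or $1$. Uniformly in $a$, we have $h(i,a)=V_a$ for $i\gg0$ and $h(i,a)+i=V_{a+\ell}$ for $i\ll0$. Also
\begin{equation}\label{eq:sym}
h(-\ell-i,-\ell-a)=h(i,a)+i+a+\ell,\qquad V_{-a}=V_a+a,
\end{equation}
\begin{equation}\label{eq:rho}
\rho_i\le\rho_0\ \text{ for all }i,\qquad \rho_1\ge g,\qquad\rho_{-1}\ge g-\ell .
\end{equation}
Finally, $V_a=0$ exactly when $a\ge g$.

It follows that $\lambda$ is bounded, that $h(i,a)\ge V_a$, and that
\begin{equation}\label{eq:lambda}
h(i,a)+i\ge V_{a+\ell},\quad\text{with equality exactly when } i\le\lambda(a).
\end{equation}
Row $a$ is convex exactly when $h(\lambda(a),a)=V_a$. In that case $\lambda(a)=V_{a+\ell}-V_a$, and otherwise $\lambda(a)$ is smaller. Thus $\theta(a)\le0$ for $a\in\Z$. By \eqref{eq:sym}, for integers $a$ and $i$,
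\begin{equation}\label{eq:thetasym}
\theta(a)=i\iff\theta(-\ell-a)=-\ell-i .
\end{equation}
In particular $\theta(x)=0$ for $x\gg0$ and $\theta(x)=-\ell$ for $x\ll0$.

Let $M_i$ have $\bF$-basis $\{x_{i,a}\}_{a\in\Z}$ and let $S$ have basis $\{e_a\}_{a\in\Z}$. Below, $U^0=1$ and positive powers of $U$ vanish. These spaces are $\hat R$-modules via
\[
Zx_{i,a}=U^{h(i,a)-h(i,a+1)}x_{i,a+1},\qquad Wx_{i,a+1}=U^{1+h(i,a+1)-h(i,a)}x_{i,a},
\]
and via the same formulas for $e_a$ with $V$ in place of $h$. There are $\hat R$-linear maps
\begin{equation}\label{eq:maps}
\begin{aligned}
L_Zx_{i,a}&=U^{h(i,a)-h(i+1,a)}x_{i+1,a},& L_\sigma x_{i,a}&=U^{h(i,a)-V_a}e_a,\\
L_Wx_{i+1,a}&=U^{1+h(i+1,a)-h(i,a)}x_{i,a},\quad& L_\tau x_{i,a}&=U^{h(i,a)+i-V_{a+\ell}}e_{a+\ell}.
\end{aligned}
\end{equation}
They satisfy $L_\sigma L_Z=L_\sigma$, $L_\tau L_W=L_\tau$ and $L_\sigma L_W=L_\tau L_Z=L_ZL_W=L_WL_Z=0$.

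Write $M^\ddagger$ for this collection of modules and maps, and $M^\diamond$ for its quotient by $W$. In $M^\diamond$, the element $x_{i,a}$ is non-zero exactly when $h(i,a)=h(i,a+1)$, and $e_a$ is non-zero exactly when $V_a=V_{a+1}$. We use $M$ for either collection.

These are the bimodules $\mathcal X^\ddagger(L_P)$ and $\mathcal X^\diamond(L_P)$ of \cite[Lemmas 4.10 and 6.3]{CZZ25}. Indeed, $M_i$ and $S$ are the homologies of the staircases $\mathcal C_{\ell/2+i}$ and $\mathcal S$ modulo $U$. The maps are non-zero on the homology of the staircases, so \eqref{eq:maps} is forced by the grading shifts in \cite[Equation (4.1)]{CZZ25}.

\subsection{The satellite formula}

For $c,k\in\Z$, let $Y(c,k)$ be the following complex. It has a copy of $S$ at each integer height, a copy of $M_c$ at each height in $\Z+\frac12$ below $k$, and a copy of $M_{c+1}$ at each height in $\Z+\frac12$ above $k$. The differential goes up half a unit by $L_\sigma$ and down half a unit by $L_\tau$. Let $Y(c)=Y(c,+\infty)=Y(c-1,-\infty)$. We call these complexes \emph{blocks}.

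There are two kinds of height-preserving chain maps $Y(c,k)\to Y(c,k')$, both said to have \emph{level} $k$:
\begin{itemize}
\item for $k<k'\le+\infty$, the map $\omega$ is the identity at heights $\le k$, is $L_W$ at height $k+\frac12$, and is zero above;
\item for $-\infty\le k'<k$, the map $\zeta$ is the identity at heights $\ge k$, is $L_Z$ at height $k-\frac12$, and is zero below.
\end{itemize}
Put $k_{c,j}=A(y_j)-\tau(K)+(c+1)n$. Let $\bX(M)$ be the total complex, over all $c\in\Z$, of
\[
Y(c)\xleftarrow{\ \omega\ }Y(c,k_{c,m})\longleftrightarrow\cdots\longleftrightarrow Y(c,k_{c,1})\longleftrightarrow Y(c,k_{c,0})\xrightarrow{\ \zeta\ }Y(c+1).
\]
The unlabelled maps follow the arrows of the standard complex: a $W$-arrow gives $\omega$ and a $Z$-arrow gives $\zeta$. Place $e_a$ at height $k$, and $x_{i,a}$ at height $k-\frac12$, in Alexander grading $A_0+a+\ell k$.

\begin{thm}[Chen--Zemke--Zhou]\label{thm:CZZ}
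As Alexander graded modules, $H_*(\bX(M^\ddagger))$ is a direct summand of $\cHFK_{\hat R}(P(K,n))$, and $H_*(\bX(M^\diamond))$ is a direct summand of $\cHFK_{\bF[Z]}(P(K,n))$.
\end{thm}

This restates \cite[Theorem 3.5, Section 5.1, Lemma 6.3]{CZZ25}, with gradings from \cite[Section 9.5]{CZZ24}; the omitted summand comes from $\mathcal A$. To translate, put $t=c+\frac{\ell+1}2$. Then
\[
Y(c,k_{c,j})=y_j\otimes(\mathscr E_{*,t}\oplus\mathscr F_{*,t}),\qquad Y(c+1)=\mathscr J_{*,t}\oplus\mathscr M_{*,t}.
\]
Their $E_{s,t}$ and $J_{s,t}$ lie at height $s-\tau(K)+(c+1)n$, and their $F_{s,t}$ and $M_{s,t}$ lie half a unit higher. The reduction below is valid whether $\bX(M)$ is formed with direct sums or direct products.

If $\veps(K)=0$ and $n=0$, then $P(K,0)$ has the same $\tau$ and $\veps$ as the L-space knot $P$, by \cite{Hom}. Theorems~\ref{thm:tau} and~\ref{thm:eps} follow in that case. We exclude it in Sections~\ref{sec:path}--\ref{sec:eps}, so that $\Gamma$ has vertical edges.

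\section{A lattice path model}\label{sec:path}

The horizontal edges of $\Gamma$ are the segments $[c,c+1]\times\{k_{c,j}\}$. The path traverses them in the order $(c,0),(c,1),\dots,(c,m),(c-1,0),\dots$, and $k_{c,m}-k_{c-1,0}=d$.

Two successive vertical edges are separated by at most one horizontal edge, except that there may be two when $d=0$. In that case the two vertical edges point the same way, because $b_m=-b_1$. Hence at a local extremum of the height, the two vertical edges lie on adjacent lines.

\begin{define}
The complex $C(M)$ has a copy of $M_i$ for each vertical edge of $\Gamma$ on the line $x=i$. Each pair of successive vertical edges contributes as follows.
\begin{enumerate}
\item If they point the same way, they contribute a copy of $S$ at their common height. It receives $L_\sigma$ from the lower edge and $L_\tau$ from the upper edge.
\item If they form a local maximum on the lines $i$ and $i+1$, they contribute the arrow $L_Z\colon M_i\to M_{i+1}$.
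\item If they form a local minimum on these lines, they contribute the arrow $L_W\colon M_{i+1}\to M_i$.
\end{enumerate}
The copies of $M_i$ and $S$ are called \emph{sites}. They are ordered along $\Gamma$, and arrows join only adjacent sites. We grade $C(M)$ by the same rule as $\bX(M)$.
\end{define}

\begin{prop}\label{prop:path}
There is an isomorphism $H_*(\bX(M))\cong H_*(C(M))$ of Alexander graded modules.
\end{prop}

\begin{proof}
\emph{Step 1: merging blocks when $d\ge0$.} Suppose first that $m>0$, and put $k=k_{c-1,0}$. The map
\[
\zeta+\omega\colon Y(c-1,k)\oplus Y(c,k+d)\to Y(c)
\]
is onto, because at each height one of its terms is the identity. Its kernel projects isomorphically to the first summand at heights $\le k+d$, and to the second at heights $\ge k$. These identifications agree where both apply. So the kernel has the shape of a block, with $M_{c-1}$ below $k$, $M_c$ between $k$ and $k+d$, and $M_{c+1}$ above $k+d$. Replacing the three blocks by this kernel, for every $c$, gives a subcomplex with acyclic quotient. We treat the kernel as a single block.

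If $m=0$ and $n>0$, then $\bX(M)$ is the cone of a map from the blocks $Y(c,k_{c,0})$ to the blocks $Y(c)$. Fix a height $u$ and an index $c$ with $|u-k_{c,0}|\le n$. At height $u$, the map $\zeta$ is the identity on the source blocks of index less than $c$, and $\omega$ is the identity on those of index greater than $c$. These blocks together map isomorphically to the target, by a triangular matrix. So the map is onto, and at these heights its kernel projects isomorphically to $Y(c,k_{c,0})$. The kernel is therefore $C(M)$, and this case is finished.

\emph{Step 2: removing the tails.} In the remaining cases we have a line of blocks. Each block $B$ is incident to one map $\omega$ and one map $\zeta$, of levels $k_-(B)$ and $k_+(B)$ respectively. We have $k_-(B)\le k_+(B)$, with strict inequality if $B$ is the target of either map. For $Y(c,k)$ and the merged blocks this follows from the definitions. For $Y(c)$, which is still present only when $d<0$, it is the inequality $k_{c,m}<k_{c-1,0}$.

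In each block keep only the heights in $[k_-(B),k_+(B)]$. By the inequalities just noted, this is a subcomplex. The quotient splits into cones of identity maps: one below the level of each $\omega$, and one above the level of each $\zeta$. So the quotient is acyclic. The remaining copies of the $M_i$ correspond exactly to the vertical edges of $\Gamma$.

\emph{Step 3: cancelling copies of $S$.} Each $\omega$ now identifies the lowest copies of $S$ in its source and target. If the source retains more than one height, $\omega$ also maps the lowest $M_{i+1}$ of the source to the lowest $M_i$ of the target by $L_W$. This occurs at a local minimum of $\Gamma$. The two copies of $S$ then form an acyclic subcomplex, and dividing by it leaves the arrow $L_W$. In the same way, a map $\zeta$ whose source retains more than one height leaves an arrow $L_Z$ at a local maximum.

A block which retains only one height is a single copy of $S$, and is the source of both its maps. Dividing by this copy and its boundary identifies the lowest $S$ of one neighbor with the highest $S$ of the other. All these acyclic subcomplexes involve different copies of $S$, and the quotient by all of them is $C(M)$.
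\end{proof}

For $i\gg0$, the maps $L_\sigma$ and $L_Z$ on $M_i$ are isomorphisms and the other two vanish. For $i\ll0$ the roles are reversed. So all but finitely many sites split off in acyclic pairs, and we may take $C(M)$ to be a direct sum.

Write $C_\alpha$ for the part of $C(M)$ in Alexander grading $A_0+\alpha$. It has at most one basis element at each site. This is $x_{i,\alpha-k\ell}$ on an edge of the line $x=i$ with top at height $k$, and $e_{\alpha-k\ell}$ on a copy of $S$ at height $k$.

\section{Computation of $\tau(P(K,n))$}\label{sec:tau}

\subsection{The core}

Call a basis element \emph{free} if it is $Z$-non-torsion. Thus $x_{i,a}$ is free when $a\ge\rho_i$, and $e_a$ is free when $a\ge g$. By \eqref{eq:maps}, after inverting $Z$ the maps $L_\sigma$ and $L_Z$ on $M_i$ are isomorphisms for $i\ge0$ and zero for $i<0$. The maps $L_\tau$ and $L_W$ become isomorphisms for $i\le0$ and zero for $i>0$.

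The path $\Gamma$ reaches the origin along the vertical segment from $(0,d)$ to $(0,0)$. Let $E_+$ be the last vertical edge before this segment and $E_-$ the first one after it. They lie on the lines $x=1$ and $x=-1$. Both point upward if the pair is rising, and both point downward otherwise.

The \emph{core} consists of the sites between $E_+$ and $E_-$. We include these two edges exactly when the pair is rising. There are four shapes, each with $|d|$ copies of $M_0$:
\[
\begin{array}{lll}
\text{(I)}&\text{not rising, }d\ge0:&S\leftarrow M_0\to S\ \cdots\ M_0\to S,\\
\text{(II)}&\text{not rising, }d<0:&M_0\to S\leftarrow M_0\ \cdots\ S\leftarrow M_0,\\
\text{(III)}&\text{rising, }d\le0:&M_1\to S\leftarrow M_0\ \cdots\ M_0\to S\leftarrow M_{-1},\\
\text{(IV)}&\text{rising, }d>0:&M_1\leftarrow M_0\to S\ \cdots\ S\leftarrow M_0\to M_{-1}.
\end{array}
\]
We call the two ends of the core, and every second site between them, its \emph{principal} sites. They are the sinks in (I) and (IV), and the sources in (II) and (III).

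\begin{lem}\label{lem:core}
In cases \textup{(II)} and \textup{(III)}, a cycle in $C_\alpha$ is $Z$-non-torsion in homology if and only if it contains a free element at every principal site. In cases \textup{(I)} and \textup{(IV)}, it is $Z$-non-torsion if and only if it contains a free element at an odd number of principal sites. The summands omitted in Theorem~\ref{thm:CZZ} are $Z$-torsion.
\end{lem}

\begin{proof}
Consider the two arrows joining the core to the other sites. In (I) they are $L_\tau$ on $M_1$ and $L_\sigma$ on $M_{-1}$. In (II) they are $L_W$ on $M_1$ and $L_Z$ on $M_{-1}$. For a rising pair, \eqref{eq:lift} shows that the vertical edge after $E_-$ points upward. By the symmetry of the $b_j$, so does the one before $E_+$. The two arrows are then again $L_\tau$ on $M_1$ and $L_\sigma$ on $M_{-1}$.

In every case both arrows vanish after inverting $Z$, while the arrows inside the core become isomorphisms. So the localized core is a direct summand with homology $\bF[Z,Z^{-1}]$. This homology is generated by the sum of the sources in (II) and (III), and by any one sink in (I) and (IV). The localized knot Floer homology of a knot in $S^3$ has rank one, so everything else becomes acyclic.
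\end{proof}

\subsection{Extending a cycle beyond the core}

Let $(K,n)$ be rising and fix $\alpha\in\Z$. Put $a_k=\alpha-k\ell$, and let $\xi_k=x_{i_k,a_k}$ be the element of $C_\alpha$ on the $k$-th vertical edge after the origin, for $k\le p$. Thus $\xi_1$ lies on $E_-$.

Let $C^-_\alpha$ consist of the sites from $E_-$ onward, with the arrows between them. No arrow of $C_\alpha^-$ points to $E_-$, so cycles of $C_\alpha$ restrict to cycles of $C_\alpha^-$. Call $\alpha$ \emph{admissible for $M$} if $\xi_1$ is free and occurs in a cycle of $C^-_\alpha$.

Call two basis elements \emph{linked} if arrows send them to the same non-zero element. At most two arrows point to any site, so a cycle containing one of two linked elements contains the other.

\begin{lem}\label{lem:compare}
\leavevmode
\begin{enumerate}
\item $\alpha$ is admissible for $M^\ddagger$ if and only if $\alpha\ge g$ and $\kappa<\Theta(\alpha)$. In that case, let $r$ be the first index where these sequences differ. Then $\xi_1+\dots+\xi_r$ is a cycle of $C_\alpha^-$ whose consecutive terms are linked.
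\item $\alpha$ is admissible for $M^\diamond$ if and only if $\alpha\ge g$ and $\kappa<\Theta(\alpha+\frac12)$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $\xi_1$ is free when $h(-1,a_1)=1$. By \eqref{eq:lambda}, this is equivalent to having $\alpha\ge g$ and $i_1\le\lambda(a_1)$. So assume $\alpha\ge g$; in particular $e_{a_0}\neq0$.

We build the cycle one term at a time. At stage $k$ we assume that $e_{a_{k-1}}\ne0$. If $k>1$, we also assume that $\xi_1,\dots,\xi_{k-1}$ are consecutively linked and that $L_\sigma\xi_{k-1}=e_{a_{k-1}}$. Write $a=a_k$ and $\lambda=\lambda(a)$. By \eqref{eq:lambda}, $L_\tau\xi_k=e_{a_{k-1}}$ exactly when $i_k\le\lambda$. There are four possibilities.

\begin{enumerate}
\item[(a)] $i_k>\lambda$. Then $\xi_1$ is not free (if $k=1$), or nothing cancels $L_\sigma\xi_{k-1}$ (if $k>1$). So $\alpha$ is not admissible.
\item[(b)] $i_k\le\lambda$, and either the arrow leaving the top of the $k$-th edge kills $\xi_k$, or there is no such arrow. The latter happens when $k=p$ and $\Gamma$ turns left. Then $\xi_1+\dots+\xi_k$ is a cycle, and $\alpha$ is admissible.
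\item[(c)] $i_k\le\lambda$, $k=p$, $\Gamma$ turns right, and $L_Z\xi_k\neq0$. The element $L_Z\xi_k$ lies on a downward edge. Another arrow into that edge would be an $L_W$ at its lower end. This would require two successive horizontal steps to the right, which never occur in \eqref{eq:period}. So $\alpha$ is not admissible.
\item[(d)] $i_k\le\lambda$, $k<p$, and $L_\sigma\xi_k\ne0$. Then we pass to stage $k+1$.
\end{enumerate}

Let $\theta_k$ be $\theta(a)$ for $M^\ddagger$ and $\theta(a+\frac12)$ for $M^\diamond$. We claim that $\kappa_k>\theta_k$ in (a) and (c), that $\kappa_k<\theta_k$ in (b), and that $\kappa_k=\theta_k$ in (d). This proves the lemma, because the process stops: either $p$ is finite, or $i_k\to-\infty$ while $\theta$ is bounded.

We have $|\kappa_k-i_k|\le\frac13$ and $\lambda\le\theta_k\le\lambda+\frac12$. This proves the claim in case (a). If $i_k<\lambda$, then $L_Z\xi_k=0$, and so $L_\sigma\xi_k=L_\sigma L_Z\xi_k=0$. We are then in case (b), and $\kappa_k<\theta_k$. The same holds if $i_k=\lambda$, $k=p$ and $\Gamma$ turns left.

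It remains to treat $i_k=\lambda$ with either $k<p$, so that $\kappa_k=\lambda$, or a right turn at $k=p$, so that $\kappa_k=\lambda+\frac13$.

In $M^\ddagger$ we have $L_Z\xi_k\ne0$ and $\theta_k\le\lambda+\frac14$, which settles the right turn. Moreover $L_\sigma\xi_k\ne0$ exactly when row $a$ is convex, that is, when $\theta_k=\lambda$. This settles $k<p$.

In $M^\diamond$, the assumption $e_{a+\ell}\ne0$ means that $V_{a+\ell}=V_{a+\ell+1}$. By \eqref{eq:lambda},
\[
V_{a+\ell}-\lambda\le h(\lambda,a+1)\le h(\lambda,a)=V_{a+\ell}-\lambda .
\]
Hence $h(\lambda,a+1)=h(\lambda,a)$ and $\lambda(a+1)\ge\lambda$.

If $\lambda(a+1)>\lambda$, then $h(\lambda+1,a+1)<h(\lambda+1,a)$, so $x_{\lambda+1,a}=0$ in $M^\diamond$. Thus $L_Z\xi_k$ and $L_\sigma\xi_k$ both vanish. We are in case (b), and $\kappa_k<\lambda+\frac12=\theta_k$.

If $\lambda(a+1)=\lambda$, then $h(\lambda+1,a+1)=h(\lambda+1,a)$. So $L_Z\xi_k\ne0$ and $\theta_k\le\lambda+\frac14$, which settles the right turn. Finally, $L_\sigma\xi_k\neq0$ exactly when $h(\lambda,a)=V_a=V_{a+1}$. This says that rows $a$ and $a+1$ are both convex, that is, $\theta_k=\lambda$.
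\end{proof}

\begin{cor}\label{cor:beta}
For $x\in\frac12\Z$ with $x\ge g$, we have $\kappa<\Theta(x)$ if and only if $x\ge\beta$. An integer $\alpha$ is admissible for $M^\diamond$ if and only if $\alpha\ge\lfloor\beta\rfloor$, and for $M^\ddagger$ if and only if $\alpha\ge\lceil\beta\rceil$.
\end{cor}

\begin{proof}
The number $\beta$ exists because $\Theta(x)$ begins with $0$ for $x\gg0$. Reduction modulo $W$ and multiplication by $Z$ give chain maps
\[
C^-_\alpha(M^\ddagger)\to C^-_\alpha(M^\diamond)\to C^-_{\alpha+1}(M^\ddagger)
\]
which take free elements to free elements. By Lemma~\ref{lem:compare}, the set of $x\ge g$ with $\kappa<\Theta(x)$ is therefore closed under adding $\frac12$. Both statements follow.
\end{proof}

\subsection{The formula}

By Lemma~\ref{lem:nu}, the next result implies Theorem~\ref{thm:tau} and the first assertion of Theorem~\ref{thm:eps}.

\begin{thm}\label{thm:taunu}
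We have $\tau(P(K,n))=\lfloor\frt\rfloor$ and $\nu(P(K,n))=\lceil\frt\rceil$.
\end{thm}

\begin{proof}
We find the least $\alpha$ for which $C_\alpha$ has a $Z$-non-torsion cycle, using Lemma~\ref{lem:core}. Let $\beta'$ be $\lfloor\beta\rfloor$ for $M^\diamond$ and $\lceil\beta\rceil$ for $M^\ddagger$. Note that each arrow inside the core sends a free element to a free element, and that $L_\tau$ kills every free element of $M_1$.

(I) The principal elements are the cycles $e_{\alpha-k\ell}$, for $0\le k\le d$. One of them is free exactly when $\alpha\ge g$.

(II) The principal elements are $x_{0,\alpha+j\ell}$, for $0\le j<|d|$. All are free exactly when $\alpha\ge\rho_0$, and then their sum is a cycle.

(III) The principal elements are $x_{1,\alpha-d\ell}$, the elements $x_{0,\alpha+j\ell}$ for $0\le j<|d|$, and $\xi_1$. For a non-torsion cycle to exist, $\alpha$ must be admissible and the other principal elements must be free. By \eqref{eq:rho}, the latter means $\alpha\ge\rho_0$ if $d<0$, and $\alpha\ge\rho_1$ if $d=0$. Conversely, under these conditions we add the other principal elements to a cycle of $C^-_\alpha$ containing $\xi_1$. This gives a non-torsion cycle of $C_\alpha$. The least $\alpha$ is $F_d(\beta')$.

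(IV) The principal elements are $x_{1,\alpha-d\ell}$, the elements $e_{\alpha-k\ell}$ for $0<k<d$, and $\xi_1$. Each of these other than $\xi_1$ is a cycle if it is free. One of them is free exactly when $\alpha\ge\rho_1+\ell$ if $d=1$, and exactly when $\alpha\ge g+\ell$ if $d\ge2$; here we use $\rho_1\ge g$. If none is free, then a non-torsion cycle exists exactly when $\alpha$ is admissible, since $C_\alpha^-$ is a subcomplex in this case. The least $\alpha$ is again $F_d(\beta')$.

Finally, $F_d$ commutes with rounding up and down.
\end{proof}

\section{The $\veps$-invariant}\label{sec:eps}

In this section $M=M^\ddagger$. Put $q=d-\ell n$, so that $A_0=-\ell q/2$. Since $b_{m+1-j}=-b_j$, the word \eqref{eq:period} with $[-d]$ removed is a palindrome. Hence the rotation
\[
\iota(x,y)=(-\ell-x,\,q-y)
\]
preserves $\Gamma$ and reverses the order of its sites. For $\ell\ge1$, the arc $\Gamma_0$ ends at $(-\ell,q)$, and $\iota$ preserves $\Gamma_0$.

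By \eqref{eq:sym}, the substitution $x_{i,a}\mapsto x_{-\ell-i,-\ell-a}$, $e_a\mapsto e_{-a}$ exchanges $L_\sigma$ with $L_\tau$, $L_Z$ with $L_W$, and $Z$ with $W$. Together with the rotation, it defines an involution $\iota$ of $C(M)$ which negates the Alexander grading. A cycle $\xi$ is $W$-non-torsion exactly when $\iota\xi$ is $Z$-non-torsion. In particular, a $W$-non-torsion cycle must meet the image of the core under $\iota$. It also follows that the summand omitted in Theorem~\ref{thm:CZZ} is $W$-torsion.

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
If $\veps(P(K,n))=0$, then $\tau=\nu=0$, so $\frt=0$ by Theorem~\ref{thm:taunu}. Assume from now on that $\frt=0$, and put $\alpha=-A_0$. By Lemma~\ref{lem:nu}, we must decide when the following holds:
\begin{equation}\label{eq:star}
\text{every $Z$-non-torsion cycle of $C_\alpha$ is $W$-non-torsion.}\tag{$*$}
\end{equation}

\emph{Case 1: $\ell=0$.} Then $\alpha=0$ and $\iota$ preserves the core. Since $h(-i,0)=h(i,0)+i$, it also preserves the set of free elements of $C_0$. The criterion in Lemma~\ref{lem:core} is thus invariant under $\iota$, and \eqref{eq:star} holds.

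In the remaining cases $\ell\ge1$.

\emph{Case 2: the pair is not rising.} Suppose $m>0$. Then $\Gamma_0$ has vertical edges. The core lies before all of them, and its image under $\iota$ lies after them. The non-torsion cycles constructed in (I) and (II) lie in the core, so \eqref{eq:star} fails.

Suppose $m=0$ and $n>0$. Then $\frt=0$ forces $g=0$ and $\ell=1$, so $q=\alpha=0$. The only free principal element is $e_0$ at height $0$. It is fixed by $\iota$, so \eqref{eq:star} holds.

\emph{Case 3: shape \textup{(III)}.} Here $\alpha$ is admissible and all principal elements are free. Let $\eta$ be the sum of the principal elements and $\xi_2,\dots,\xi_r$, with $r$ as in Lemma~\ref{lem:compare}. This cycle is supported on all the vertical edges from $E_+$ to the edge of $\xi_r$, and its consecutive terms are linked. So a cycle is $Z$-non-torsion exactly when it contains $\eta$, and $W$-non-torsion exactly when it contains $\iota\eta$. Thus \eqref{eq:star} is equivalent to $\eta=\iota\eta$. By linking, this holds as soon as $\eta$ and $\iota\eta$ share a term.

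If $\eta=\iota\eta$, then $\xi_r$ lies on $\iota E_+$, which comes after $\Gamma_0$. So the vertical edges of $\Gamma_0$ point upward and have indices $k<r$. For these indices $i_k=\theta(\alpha-k\ell)$, which is (iii).

Conversely, assume (iii), so that $\Gamma_0$ has $q$ vertical edges and $r\ge q$. If $q\ge1$, then $\eta$ contains $\xi_q=\iota\xi_1$. If $q=0$, then $m=0$ and $\ell=1$, and $\iota\xi_1$ is the principal element just before the origin. Either way $\eta=\iota\eta$.

\emph{Case 4: shape \textup{(IV)}.} Here $m\ge2$, so $\Gamma_0$ has at least two vertical edges. The image of the core under $\iota$ begins at $\iota E_-$, the last vertical edge of $\Gamma_0$.

Assume \eqref{eq:star}. A free principal element other than $\xi_1$ would be a $Z$-non-torsion cycle missing the image of the core, so there is none. Hence $\alpha$ is admissible, and $\xi_1+\dots+\xi_r$ is $Z$-non-torsion. This cycle must then reach $\iota E_-$. So $\Gamma_0$ has no downward edge, and $r\ge q\ge2$. This gives $i_k=\theta(\alpha-k\ell)$ for $k<q$. The equality for $k=q$ follows from the one for $k=1$ by \eqref{eq:thetasym}. Thus (iii) holds.

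Conversely, assume (iii). Then $\theta(\alpha-\ell)=-1$, so $V_{\alpha-\ell}=V_\alpha+1>0$ and $\alpha-\ell<g$. Hence no principal element other than $\xi_1$ is free. Since $\frt=0$, it follows that $\alpha$ is admissible. A cycle is $Z$-non-torsion exactly when it contains $\xi_1$, and $W$-non-torsion exactly when it contains $\iota\xi_1=\xi_q$. As $r\ge q$, the elements $\xi_1,\dots,\xi_q$ are consecutively linked, and \eqref{eq:star} holds.
\end{proof}

\section{Dependence on the companion and surjectivity}\label{sec:apps}

\subsection{The range of $\beta$}

\begin{lem}\label{lem:range}
Let $(K,n)$ be rising. If $\rho_{-1}\ge g$, then $\beta=\rho_{-1}+\ell$. If $\rho_{-1}<g$, then
\[
\rho_{-1}+\ell\le\beta\le g+\ell-\tfrac12 .
\]
In the second case, the upper bound is attained for $K=-T_{N,N+1}$ and every $n$, once $N$ is sufficiently large.
\end{lem}

\begin{proof}
Admissibility requires $\xi_1$ to be free, so $\lfloor\beta\rfloor\ge\rho_{-1}+\ell$. By \eqref{eq:lift}, the arrow leaving the top of $E_-$ is $L_\sigma$. For $a\ge\rho_{-1}$ we have $L_\sigma x_{-1,a}=U^{1-V_a}e_a$. This vanishes in $M^\ddagger$ if $a\ge g$, and in $M^\diamond$ if $a\ge g-1$. The bounds follow from Corollary~\ref{cor:beta}.

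Let $\rho_{-1}<g$, so that $\ell\ge1$ by \eqref{eq:rho}. Row $g-1$ is then $\max(1,-i)$, so $\Theta(g+\ell-1)$ begins with $-1$. Its later entries are non-positive, and are eventually equal to $-\ell$. The knot $-T_{N,N+1}$ has $b_1=-1$ and $b_2=N-1$, so its sequence $\kappa$ begins with $-1$ followed by at least $N-2$ zeros. For large $N$ we get $\kappa>\Theta(g+\ell-1)$, and hence $\beta>g+\ell-1$.
\end{proof}

We also need companions whose first arrow is long.

\begin{lem}\label{lem:long}
If $\veps(K_0)=1$ and $j\ge1$, there is a knot $K_1$ with $\tau(K_1)=\tau(K_0)$ and $b_1(K_1)>j$.
\end{lem}

\begin{proof}
Let $Q$ be the two-bridge L-space operator $P_{2j+3,2j+1}$ of \cite[Section 8.3]{CZZ25}. By the computation there, it has $\ell=1$, $g=0$ and $\rho_0=j$. Put $K_1=Q(K_0,2\tau(K_0))$. By Theorems~\ref{thm:tau} and~\ref{thm:eps}, $\tau(K_1)=\tau(K_0)$ and $\veps(K_1)=1$.

The core is a single copy of $S$. The generator $y_0$ of the standard complex of $K_1$ gives a $Z$-non-torsion cycle $\xi\in C_0$ whose class is killed by $W^{b_1(K_1)}$. The cycle $\xi$ contains $e_0$ in the core, so $W^j\xi$ contains $e_{-j}$ there. The two arrows into this element come from $x_{1,-j-1}$ and $x_{-1,-j}$. By \eqref{eq:maps} and \eqref{eq:sym}, their $U$-exponents are
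\[
h(1,-j-1)+1-j\ge2\qquad\text{and}\qquad h(-1,-j)-j=h(0,j-1)>0 .
\]
Both arrows vanish, so $W^j\xi$ is not a boundary. Thus $b_1(K_1)>j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dependence}]
In (1) and (2), sufficiency follows from Lemma~\ref{lem:range}. For necessity, take $K=-T_{N,N+1}$ with $N$ large. Then $d\ge2$, and $\rho_{-1}<g$ gives $\frt=A_0+g+\ell-\frac12$. So $\veps(P(K,n))=-1$. If $\rho_{-1}<g-1$, then $\lfloor\frt\rfloor$ also exceeds the value in \eqref{eq:old}.

For (3), only companions with $\veps(K)=-1$ matter, since $\kappa$ depends only on $n$ when $\veps(K)=0$. If $\rho_{-1}\ge g-1$, the claim follows from Lemma~\ref{lem:range}. So let $\rho_{-1}\le g-2$, which forces $\ell\ge2$. The sequence $\Theta^*=\Theta(g+\ell-\frac32)$ is eventually $-\ell$, so it has a first entry $\theta^*\ne-1$, say in position $j$.

When $\veps(K)=-1$, the first entry of $\kappa$ other than $-1$ is $-\frac23$, $-\frac13$ or $0$. If $\theta^*<-1$, it follows that $\kappa>\Theta^*$. Then $\lfloor\beta\rfloor=g+\ell-1$ for all such $K$, which gives the stated formula.

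Suppose $\theta^*>-1$. Take $K_0=T_{N,N+1}$ with $N$ large, and take $K_1$ from Lemma~\ref{lem:long}. The mirrors $-K_0$ and $-K_1$ have the same $\tau$, and both have $\veps=-1$. The first has $\lfloor\beta\rfloor=g+\ell-1$. For the second, $\kappa$ begins with $j$ entries equal to $-1$, so $\kappa<\Theta^*$ and $\lfloor\beta\rfloor\le g+\ell-2$. For any $n$ with $d\ge2$, the two satellites have different $\tau$.
\end{proof}

\subsection{Surjective operators}

\begin{proof}[Proof of Theorem~\ref{thm:surj}]
A pattern of wrapping number one acts by connected sum with a fixed knot, up to orientation, and so is surjective. Conversely, suppose that $P(-,n)$ is surjective.

If $\ell\ne1$, choose a root of unity $z$ of prime order with $z^\ell=1$. By Litherland's formula \cite{Lit}, the Levine--Tristram signature of $P(K,n)$ at $z$ does not depend on $K$. This signature is a non-constant concordance invariant, which contradicts surjectivity. So $\ell=1$.

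The $(2,2j+1)$-cable of $-T_{2,3}$ has $\veps=-1$ and $\tau=j-1$ \cite{Hom}. So there are satellites $P(K,n)$ with $\veps=-1$ and arbitrarily large $\tau$. The difference $\frt-\tau(K)$ is bounded, so for some such satellite $d<0$. By Theorem~\ref{thm:eps} the pair is rising and $\max\{\beta,\rho_0\}\notin\Z$. Lemma~\ref{lem:range} then gives $\rho_0<\beta\le g+\frac12$, so $\rho_0=g$. Thus row $a$ equals $\max(0,-i)$ for $a\ge g$, and is convex. By symmetry, row $a$ is also convex for $a\le-g-1$.

If $g>0$, choose $K$ so that $P(K,n)$ is slice. Cases (i) and (ii) of Theorem~\ref{thm:eps} are impossible, the latter because it would give $\frt=g$. So (iii) holds, and $q/2=-A_0=F_d(\beta)\ge g$. By (iii), $\theta(a)$ is an integer for $-q/2\le a\le q/2-1$. So the remaining rows are convex as well.

Every row is therefore convex, with $\lambda(a)=V_{a+1}-V_a\le0$. Hence $h(i,a)=V_a$ for all $i\ge0$ and all $a$. In the terminology of \cite[Section 4.2]{CZZ25}, the width of $L_P$ is $\frac12$. By \cite[Corollary 7.8]{CZZ25}, the width minus $\ell/2$ is the least genus of a Seifert surface for $\mu$ which meets $P$ in exactly $\ell$ points. So $\mu$ bounds a disk meeting $P$ once.
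\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Cables}

Let $P$ be the $(\ell,r)$-cabling operator with $0<r<\ell$. The link $L_P$ has Alexander polynomial $\sum_{j=0}^{\ell-1}(x_1x_2^r)^j$. All rows are convex, $\rho_{-1}<g=\rho_0=\rho_1$, and
\[
\theta(a)=-\min\{\ell,\lceil(g-a)/r\rceil\}\quad\text{for integers }a<g .
\]
Every entry of $\Theta(g+\ell-1)$ is at most $-1$. If $\veps(K)=-1$, this sequence is therefore less than $\kappa$, and $\beta=g+\ell-\frac12$. We obtain
\[
\tau(K_{\ell,r+\ell n})=\ell\tau(K)+\tfrac{(\ell-1)(r+\ell n+1)}2,\qquad\veps(K_{\ell,r+\ell n})=-1 .
\]
These are Hom's formulas \cite{Hom}. In \cite{CZZ25}, this case of the formula for $\tau$ requires a separate mirroring argument.

\subsection{The Mazur pattern}

Here $\ell=1$, $g=0$, $\rho_0=1$ and $\rho_{\pm1}=0$, so $\beta=1$. For $\veps(K)=-1$ we get $\frt=\tau(K)+1$. If $\frt=0$, condition (iii) would require $\theta(0)=-1$. But row $0$ takes the values $2,1,1,0$ at $i=-2,-1,0,1$, so $\theta(0)=-\frac34$. Hence $\veps(P(K,n))=1$, in agreement with \cite{Lev}.

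\subsection{An operator which detects more than $\tau$ and $\veps$}\label{sec:example}

Let $P$ be the pattern with $P(K,0)=(K\#T_{2,3})_{2,5}$. In $S^3$ it is the knot $(T_{2,3})_{2,5}$, and $+1$-surgery on $\mu$ turns it into $(T_{2,3})_{2,3}$. Both are L-space knots \cite{Hed09}. Fix a large framing on $P$. The surgery exact triangle shows, by induction, that every positive integer framing on $\mu$ then gives an L-space. So $P$ is an L-space operator.

We have $\ell=2$ and $g=4$, and $(V_4,V_3,\dots,V_{-4})=(0,1,1,1,1,2,3,4,4)$. The link has Alexander polynomial $(1+x_1x_2^5)(1-x_2^2+x_2^4)$, which gives $h(i,a)=\max\{V_a,V_{a+2}-i\}$. Thus $\rho_{-1}=g-2$, and
\[
\Theta(4)=(-1,0,-2,\dots),\quad\Theta(\tfrac92)=(-1,0,-\tfrac32,\dots),\quad\Theta(5)=(-1,0,-1,-2,\dots).
\]
The middle sequence violates the condition in Theorem~\ref{thm:dependence}(3).

Take $n=0$. The knot $K=-T_{2,5}$ has $\kappa=(-1,0,-1,-\frac13)$, so $\beta=\frac{11}2$ and $\frt=\frac32$. Its satellite has $(\tau,\veps)=(1,-1)$, as Hom's cabling formulas confirm. By Lemma~\ref{lem:long}, there is also a knot $K'$ with $\tau(K')=-2$ and $b_1(K')\le-2$. For $K'$ we have $\kappa_2<0$, so $\beta=4$ and $\frt=0$. The arc $\Gamma_0$ has a downward edge, so this satellite has $(\tau,\veps)=(0,1)$. Both companions have $(\tau,\veps)=(-2,-1)$.

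\end{document}
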